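\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\TT}{\mathsf{T}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\TOWER}{\mathrm{TOWER}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\hr}{\rightsquigarrow}

\title{The cost of normalization for universes with a\\ proof-irrelevant type of propositions}
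\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the complexity of conversion and type checking for type theory with
dependent products, cumulative universes and an impredicative, proof-irrelevant type of propositions.
With $k$ universes both problems are complete for the $k$th iterate of the tower function. With all
universes they are complete for the class $\mathbf{F}_4$ of pentation. We also prove the normalization
theorem for this theory in first-order arithmetic, without any computability predicate.
\end{abstract}

\section*{Introduction}

We study the type theory $\TT$ with dependent products, $\eta$-conversion and universes
$\UU_0\subseteq\UU_1\subseteq\cdots$, of which $\UU_0$ is impredicative and proof-irrelevant.
Coquand \cite{Coq23} proved that $\TT$ is normalizing and has decidable conversion. His argument takes
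place in an impredicative set theory with infinitely many universes, and it gives no bound on normal forms.
We ask how much is really needed, in logical strength and in time.

Let $\tw(0)=1$ and $\tw(n+1)=2^{\tw(n)}$, and write $\tw^k$ for the $k$th iterate of $\tw$. We prove
two results.
\begin{enumerate}
\item[(A)] Normalization for $\TT$ is provable in Peano arithmetic, for all universes at once
(Theorem \ref{norm}).
\item[(B)] For judgements which mention only $\UU_0,\dots,\UU_{k-1}$, conversion and type checking are
complete for time $\tw^k(e(n))$ with $e$ elementary. Without a bound on $k$ they are
$\mathbf{F}_4$-complete, and in particular primitive recursive (Theorem \ref{complete}).
\end{enumerate}
Thus each universe costs exactly one more application of the tower function. This should be compared with the
strength of $\TT$ as a logic: it interprets Zermelo set theory \cite{Miquel}.

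That an irrelevant impredicative universe does not call for an impredicative metatheory was shown by Pujet
and Tabareau \cite{PT}, who use a logical relation in Martin-L\"of type theory with universes.
Carneiro et al.\ \cite{Inv} obtain injectivity of type formers in a weak metatheory by domain theory, a
method which by design does not give normalization. Felicissimo, Lennon-Bertrand and Leray \cite{FLL} derive
the termination of the usual algorithms from a reduction-free normalization theorem.
For complexity, the case $k=1$ of (B) is essentially Statman's theorem on simple types \cite{Statman},
in the form given in \cite{Nguyen}. The closest result for larger $k$ is due to Leivant \cite{Leivant}:
the numerical functions representable in finitely stratified polymorphism are those of the Grzegorczyk class
$\mathcal{E}_4$. In that calculus types do not compute, and there is no conversion rule.

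Our argument has three ingredients.
\begin{enumerate}
\item Normal forms are shown to be closed under substitution by induction on a \emph{pair of numbers}.
This is hereditary substitution \cite{CLF}, which was applied to stratified polymorphism in \cite{ES}.
\item Since $\UU_0\subseteq\UU_1$, a substitution of low rank can turn a product over a very large type into
a proposition, and the induction breaks at this point. We repair it with one lemma, obtained from Scott's
model of closure operators \cite{Scott}.
\item For the bounds, redexes are removed from the highest universe downwards. Inside one universe this is
Turing's argument for simple types \cite{Gandy}.
\end{enumerate}
The metatheory of Sections 1 to 3 is first-order arithmetic.

\section{The type theory}

\subsection{Definition}

Since we measure sizes, we present the initial model of \cite{Coq23} by annotated terms
$$
a,b,f,t,A,B,C~~::=~~x~|~\UU_n~|~\Pi(x:A)B~|~\lambda_{A,B}\,x.b~|~\app_{A,B,C}(f,a)
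$$
where $x$ is bound in $B$ and $b$. The size $|t|$ is the number of nodes of $t$, annotations
included\footnote{The annotation $C$ is redundant. Inserting it increases sizes by an elementary
function, which does not affect our results.}. We write $B[a]$ for $B[a/x]$.

The judgements are $\Gamma\vdash a:A$ and $\Gamma\vdash a=b:A$, and we often omit $\Gamma$. A \emph{type}
is an element of some $\UU_n$, and a context is a list of variables with their types. For types,
$A=B$ means $A=B:\UU_n$ for some $n$. The typing rules are the following.
\begin{itemize}
\item A variable has its declared type, and $\UU_n:\UU_{n+1}$.
\item If $A:\UU_m$ and $x:A\vdash B:\UU_n$, with $m\le n$ or $n=0$, then $\Pi(x:A)B:\UU_n$.
\item If $A,B$ are types and $x:A\vdash b:B$, then $\lambda_{A,B}\,x.b:\Pi(x:A)B$.
\item If $A,B,C$ are types, $f:\Pi(x:A)B$, $a:A$ and $B[a]=C$, then $\app_{A,B,C}(f,a):C$.
\end{itemize}
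When the type $\Pi(x:A)B$ of $f$ has been displayed, $f\,a$ stands for $\app_{A,B,B[a]}(f,a)$.
Conversion is the typed congruence generated by
$$
(\lambda_{A,B}\,x.b)\,a=b[a],\qquad f=\lambda_{A,B}\,x.f\,x,\qquad a=b:A~\text{ whenever }a,b:A\text{ and }A:\UU_0 .
$$
In both judgements the type can be replaced by a convertible one, and $\UU_n$ by $\UU_{n+1}$. Finally,
if $A$ and $B$ are convertible types and $A:\UU_n$, then $B:\UU_n$ and $A=B:\UU_n$. This last rule says that
the universes are \emph{subsets} of the set of types up to conversion.

A \emph{proposition} is an element of $\UU_0$ and a \emph{proof} is an element of a proposition. A term is
\emph{neutral} if it is a variable, its \emph{head}, applied to some arguments.

We use freely the structural properties which follow by induction on derivations: weakening, substitution,
conversion of contexts, and well-typedness of the constituents of a judgement. We also use inversion of
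typing. If $t$ is a variable, an abstraction or an application, let $\ty(t)$ be the type given by its own
rule. If $t:A$, then the premises of that rule hold, and either $\ty(t)=A$ or both $\ty(t)$ and $A$ are
convertible to universes. Injectivity of $\Pi$ is \emph{not} available at this stage.

\subsection{A model by closure operators}

Let $P\omega$ be the graph model of the $\lambda$-calculus \cite{Scott}. It satisfies $\beta$, the
inclusion $f\subseteq\lambda x.f\,x$, and the equations $\emptyset\,x=\emptyset$, $\omega\,x=\omega$ and
$\lambda x.\omega=\omega$. A \emph{closure} is an element $c$ with $\lambda x.x\subseteq c=c\circ c$. Its
least fixed point is $c\,\emptyset$. By \cite[Section 5]{Scott} there is a recursively enumerable closure
$\mathsf{cl}$ whose fixed points are exactly the closures. It is known that this gives a model of a type of
all types \cite{BR}. We add a second component to each type, so that $\UU_0$ does not collapse.

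Let $[-,-]$ be the isomorphism $P\omega\times P\omega\cong P\omega$ given by even and odd numbers, and let
$\El\,[c,p]=c$. Writing $c$ for $\El\,\sem{A}\rho$, we define
\begin{align*}
\sem{\UU_0}\rho&=[\lambda[d,p].[\omega,p],\ \emptyset]\qquad\qquad
\sem{\UU_{n+1}}\rho=[\lambda[d,p].[\mathsf{cl}\,d,p],\ \emptyset]\\
\sem{\Pi(x:A)B}\rho&=[\lambda f.\lambda x.\,\El(\sem{B}(\rho,c\,x))\,(f\,(c\,x)),\ \emptyset]\\
\sem{\lambda_{A,B}\,x.b}\rho&=\lambda x.\sem{b}(\rho,c\,x)\qquad\qquad
\sem{\app_{A,B,C}(f,a)}\rho=\sem{f}\rho\ (\sem{a}\rho)
\end{align*}
Suppose that $\rho$ gives to each variable $x:A$ of $\Gamma$ a fixed point of $\El\,\sem{A}\rho$.
By induction on derivations, if $a:A$ then $\El\,\sem{A}\rho$ is a closure which fixes $\sem{a}\rho$, and
convertible terms have the same value. For the rules about propositions, note that $\omega$ is a closure,
that its only fixed point is $\omega$, and that $\lambda f.\lambda x.\omega=\omega$. Only recursively
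enumerable sets are needed, so this induction can be carried out in arithmetic.

The \emph{least environment} of $\Gamma$ gives to each variable, in turn, the least fixed point of its type.
For this environment $\rho$ we put $\bot_A=(\El\,\sem{A}\rho)\,\emptyset$. From the definitions,
\begin{equation}\label{bot}
\bot_A=\omega\ \text{ if }A:\UU_0,\qquad\quad \bot_{\UU_n}\neq\omega,\qquad\quad
\bot_{\Pi(x:A)B}\ (\sem{a}\rho)=\bot_{B[a]}\ \text{ if }a:A .
\end{equation}

\section{Normalization in arithmetic}

In this section we identify two well-typed terms if they differ only by replacing annotations by convertible
ones. Such terms are convertible, and all the operations below respect the identification.

\subsection{Shapes}

\emph{Head reduction} on well-typed terms is generated by
$\app_{A,B,C}(\lambda_{A',B'}\,x.b,a)\hr b[a]$, \emph{provided} $A=A'$ and $B=B'$, and by $f\,a\hr f'\,a$
if $f\hr f'$. It is deterministic, stable under substitution and contained in conversion.

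A \emph{shape} is an $\eta$-long normal form in which proofs are replaced by $0$, as in \cite{Coq23}. There
are shapes of types, of elements and of neutral terms:
$$
V,W::=\UU_n~|~\Pi(x:V)W~|~\nt{w}_n\qquad u,v::=0~|~V~|~\lambda x.v~|~\nt{w}\qquad w::=x^V~|~(w\,v)^V
$$
The \emph{level} is given by $\lev\,\UU_n=n+1$ and $\lev\,\nt{w}_n=n$. The level of $\Pi(x:V)W$ is $0$ if
$\lev\,W=0$, and $\max(\lev\,V,\lev\,W)$ otherwise.

We define three relations inductively, in the style of the algorithm of \cite{HP}.
For a type $A$, we have $\Gamma\vdash A\Downarrow V$ in the following cases.
\begin{itemize}
\item[T1.] $A\hr^*\UU_n$ and $V=\UU_n$.
\item[T2.] $A\hr^*\Pi(x:B)C$, with $B\Downarrow V_1$ and $x:B\vdash C\Downarrow V_2$, and $V=\Pi(x:V_1)V_2$.
\item[T3.] $A\hr^*\nu$, with $\nu\downarrow w:C$ and $C\hr^*\UU_n$, and $V=\nt{w}_n$.
\end{itemize}
We have $\Gamma\vdash a\Downarrow v:A$ if $a:A$ and $A\Downarrow V$, and one of the following holds.
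\begin{itemize}
\item[E0.] $\lev\,V=0$ and $v=0$.
\item[E1.] $V=\UU_n$, and $a\Downarrow v$ with $\lev\,v\le n$.
\item[E2.] $\lev\,V>0$ and $A\hr^*\Pi(x:B)C$, with $x:B\vdash a\,x\Downarrow u:C$, and $v=\lambda x.u$.
\item[E3.] $V=\nt{w_0}_n$ with $n>0$, and $a\hr^*\nu$ with $\nu\downarrow w:C$ and $C\Downarrow V$, and $v=\nt{w}$.
\end{itemize}
We have $\Gamma\vdash\nu\downarrow w:C$ if $C\Downarrow V$ with $\lev\,V>0$, and one of the following holds.
\begin{itemize}
\item[N1.] $\nu$ is a variable $x$ declared with type $C$, and $w=x^V$.
\item[N2.] $\nu_0\downarrow w_0:C_0$ with $C_0\hr^*\Pi(x:A)B$, and $a\Downarrow v:A$, and $\nu$ is $\nu_0\,a$,
and $C$ is $B[a]$, and $w=(w_0\,v)^V$.
\end{itemize}
The shape is unique when it exists, and so is the type $C$ in the last relation. The relations are stable
under weakening. The first two are unaffected by head reduction or well-typed head expansion of $A$ or $a$.
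Note also that the shapes in a conclusion, including the shape of its type, determine the rule and the shapes in
its premises.

\begin{lem}\label{sound}
If $A\Downarrow V$ then $A:\UU_{\lev V}$. In convertible contexts, two types with the same shape are
convertible. So are two neutral terms with the same shape, and two elements with the same shape whose
types have the same shape.
\end{lem}

\begin{proof}
Both parts are by induction on derivations. For the second, E0 uses the first part and irrelevance. In E2 and
N2 the two products have the same shape, so their domains and codomains are convertible by induction. We
then use $\eta$ for E2 and congruence for N2. The other cases use only congruence and the fact that head
reduction is contained in conversion.
\end{proof}

The next lemma is the only place where the model is used.

\begin{lem}\label{props}
If $A:\UU_0$ and $A\Downarrow V$, then $\lev\,V=0$. Hence if $\Pi(x:A)B$ has a shape of level $0$ and $a:A$,
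any shape of $B[a]$ has level $0$.
\end{lem}

\begin{proof}
We work in the least environment. By (\ref{bot}), if $\nu\downarrow w:C$ then $\nu$ has the value $\bot_C$.
We show by induction that $A\Downarrow V$ and $\lev\,V>0$ imply $\bot_A\neq\omega$.
For T1 this is in (\ref{bot}). For T2 we have $\lev\,V_2>0$, so $\bot_A\,\bot_B=\bot_C\ne\omega$,
and hence $\bot_A\ne\omega$. For T3 we have $n>0$, so $A$ has the value
$\bot_{\UU_n}=[\lambda x.x,\emptyset]$ and $\bot_A=\emptyset$. The first claim now follows from
(\ref{bot}). For the second, $B:\UU_0$ by Lemma \ref{sound}, and so $B[a]:\UU_0$.
\end{proof}

\begin{lem}\label{eta}
If $\nu\downarrow w:C$ and $C\Downarrow V$, then $\nu\Downarrow\eta_V(w):C$, where $\eta_V$ is an
injective function depending only on $V$.
\end{lem}

\begin{proof}
By induction on $V$. We take $\nt{w}_n$ if $V=\UU_n$, and $\nt{w}$ if $V=\nt{w_0}_n$. If
$V=\Pi(x:V_1)V_2$ we take $\lambda x.\eta_{V_2}((w\,u)^{V_2})$, where $u$ is $0$ if $\lev\,V_1=0$ and is
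$\eta_{V_1}(x^{V_1})$ otherwise.
\end{proof}

\subsection{Ranks and substitution}

For $j\ge\lev\,V$ we define the \emph{height} $h_j(V)$. It is $0$ if $\lev\,V<j$. It is
$1+\max(h_j(V_1),h_j(V_2))$ if $V=\Pi(x:V_1)V_2$ has level $j>0$. In the remaining cases it is $1$. The
\emph{rank} $\rk\,V$ is the pair $(\lev\,V,h_{\lev V}(V))$, and ranks are ordered lexicographically.
Shapes of level $0$ have the least rank.

\begin{prop}\label{main}
Let $\Gamma\vdash A\Downarrow V$ and let $\ell=\lev\,V$.
\begin{enumerate}
\item If $\Gamma\vdash A^\circ\Downarrow V$ and $\Gamma\vdash a\Downarrow v:A$, then $\Gamma\vdash a\Downarrow v:A^\circ$.
\item If $\Gamma\vdash A^\circ\Downarrow V$, any statement $B\Downarrow W$ or $b\Downarrow u:B$ which holds in
$\Gamma,x:A,\Delta$ holds in $\Gamma,x:A^\circ,\Delta$.
\item Let $\Gamma\vdash a\Downarrow v:A$, and write $t'$ for $t[a/x]$. If $B\Downarrow W$ in
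$\Gamma,x:A,\Delta$, then $B'\Downarrow W^*$ in $\Gamma,\Delta'$, for a shape $W^*$ such that
$$\lev\,W^*\le\lev\,W\qquad\text{and}\qquad h_j(W^*)\le h_j(W)\ \text{ for all }j\ge\max(\ell,\lev\,W).$$
If moreover $b\Downarrow u:B$, then $b'\Downarrow u^*:B'$ for some $u^*$. The shape $W^*$ depends only on
$x,V,v,W$, and $u^*$ depends only on these and $u$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $r=\rk\,V$. The following consequence of (3), with $j$ the level of the product, is
available whenever (3) is known for $V_1$.
\begin{quote}
$(\dagger)$\quad If $\Pi(y:V_1)V_2$ has positive level, then $V_1$, $V_2$ and any shape $V_2^*$ obtained by
substitution for $y$ have smaller rank than this product.
\end{quote}
In particular we can use $(\dagger)$ for products of rank at most $r$.

\medskip
(1) We have $A=A^\circ$ by Lemma \ref{sound}, and only E2 needs an argument. Let $A\hr^*\Pi(y:B)C$ and
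$A^\circ\hr^*\Pi(y:B^\circ)C^\circ$. Corresponding components have the same shape, so they are convertible,
and their ranks are less than $r$. From $y:B\vdash a\,y\Downarrow u:C$ we get
$y:B^\circ\vdash a\,y\Downarrow u:C$ by (2), and then $y:B^\circ\vdash a\,y\Downarrow u:C^\circ$ by (1).

\medskip
(2) We use a second induction on the derivation, and add the following claim. If $\nu\downarrow w:C$ in the old
context, then $\nu\downarrow w:C^\circ$ in the new one for some $C^\circ$. If the head of $\nu$ is $x$, then
the shape of $C^\circ$ has rank at most $r$, and otherwise $C^\circ$ is $C$. Since $w$ records the shape of
the type, $C^\circ$ can replace $C$ in T3 and E3.

The only case which is not immediate is N2 with head $x$, say $\nu=\nu_0\,b$. In the new context, the old and
the new type of $\nu_0$ reduce to products $\Pi(y:D)E$ and $\Pi(y:D^\circ)E^\circ$. These have the same shape,
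of positive level and of rank at most $r$. The second induction gives $b\Downarrow u:D$, and shows that $E[b]$
keeps its old shape. The shape of $D$ has rank less than $r$. So $b\Downarrow u:D^\circ$ by (1), and
$E^\circ[b]$ has the same shape as $E[b]$ by (3). This shape has rank less than $r$ by $(\dagger)$, and N2 applies.

\medskip
(3) We use a second induction on the total size of the shapes in the given statement. In each case the new
shapes are computed from the old shapes alone. Thus the claim about dependence is obtained by treating two
instances with the same shapes side by side. We add the following claim. If $\nu\downarrow w:C$, then $C'$ has a
shape $Z$, and
\begin{itemize}
\item[(i)] if the head of $\nu$ is $x$, then $\nu'\Downarrow u^*:C'$ for some $u^*$, and $\rk\,Z\le r$;
\item[(ii)] if the head of $\nu$ is not $x$ and $\lev\,Z>0$, then $\nu'\downarrow w^*:C'$ for some $w^*$.
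\end{itemize}

\emph{Neutral terms.} The shape $Z$ exists by the second induction. For N1, (i) is the hypothesis on $a$, and (ii)
is immediate. For N2, let $\nu=\nu_0\,b$, where $\nu_0\downarrow w_0:C_0$ and $C_0\hr^*\Pi(y:D)E$. Let $Z_0$ be
the shape of $C_0'$. If $\lev\,Z_0=0$, then $\lev\,Z=0$ by Lemma \ref{props}. In this case (i) holds by E0 and
(ii) is void\footnote{Here the rank of $D'$ can exceed $r$, so the first induction does not give $\lev\,Z=0$.
This is why Lemma \ref{props} was proved beforehand.}.

Suppose $\lev\,Z_0>0$. The second induction gives $b'\Downarrow u_1:D'$, and (ii) follows by N2. For (i), it
also gives $\nu_0'\Downarrow u_0:C_0'$ and $\rk\,Z_0\le r$. This statement comes from E2, so
$y:D'\vdash\nu_0'\,y\Downarrow u_2:E'$. The shape of $D'$ has rank less than $r$, so we can substitute $b'$ for $y$
by the first induction. We get $\nu'\Downarrow u^*:C'$, and $\rk\,Z<r$ by $(\dagger)$.

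\emph{Types.} T1 is trivial. For T2 the second induction gives the shape and the bound on its level. For the
heights there is nothing to prove unless $\lev\,W^*=\lev\,W=j>0$. Then both components of $W$ have level at most
$j$, and we use the bounds on their heights.

For T3, let $B\hr^*\nu$ and $W=\nt{w}_n$, so that $Z=\UU_n$. If the head of $\nu$ is not $x$, then (ii) gives
$W^*=\nt{w^*}_n$. If it is $x$, then (i) and E1 give $B'\Downarrow W^*$ with $\lev\,W^*\le n$. Moreover
$\rk\,\UU_n\le r$, so $n<\ell$, and $h_j(W^*)=0$ for $j\ge\ell$.

\emph{Elements.} If $\lev\,W^*=0$ we use E0, so assume $\lev\,W^*>0$. Then E1 and E2 follow from the second
induction. For E3 we have $b\hr^*\nu$ and $\nu\downarrow w:C$, where $B$ and $C$ both have the shape $W$. So $B'$
and $C'$ both have the shape $W^*$.

If the head of $\nu$ is $x$, then (i) gives $\nu'\Downarrow u^*:C'$ and $\rk\,W^*\le r$. We replace $C'$ by $B'$
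using (1), which is already known for rank $r$. Otherwise (ii) gives $\nu'\downarrow w^*:C'$. By the analysis of
T3, either $W^*$ has the form $\nt{w_1}_n$ or $\lev\,W^*<\ell$. In the first case E3 applies. In the second we
use Lemma \ref{eta} and then (1).
\end{proof}

\subsection{The normalization theorem}

\begin{thm}\label{norm}
The following is provable in Peano arithmetic. If $\Gamma\vdash a:A$, then $\Gamma\vdash a\Downarrow v:A$ for a
unique $v$. Two elements of $A$ are convertible if, and only if, they have the same shape.
\end{thm}

\begin{proof}
Elements with the same shape are convertible by Lemma \ref{sound}. For the rest we show, by induction on
derivations, that the types in a context have shapes, that $a:A$ implies $a\Downarrow v:A$ for some $v$, and that
$a=b:A$ implies $a\Downarrow v:A$ and $b\Downarrow v:A$ for a common $v$. The numbers refer to Proposition
\ref{main}.

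A variable has a shape by E0 or Lemma \ref{eta}. Universes and products have shapes of the required level by T1
and T2, and the congruence rule for products uses (2). Conversion of the type is (1). Symmetry, transitivity and
the two rules which change a universe follow from the uniqueness of shapes and E1. Irrelevance is E0.

For abstraction and $\eta$ we use E0 if the product has level $0$. Otherwise we use E2 and
$(\lambda x.b)\,x\hr b$. For $\beta$, the term $b[a]$ has a shape by (3), and the redex reduces to it.

For $f\,a$, the type $B[a]$ has a shape by (3). If $\Pi(x:A)B$ has level $0$, so does $B[a]$, and E0 applies.
Otherwise $x:A\vdash f\,x\Downarrow u:B$, and (3) gives $f\,a\Downarrow u^*:B[a]$. The shapes of $f\,a$ and $B[a]$
depend only on those of $f,a,A,B$. Together with (1), this gives the typing and congruence rules for
application.

Derivability and the three relations are recursively enumerable, so all the statements above are arithmetical.
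All the inductions are on numbers or on pairs of numbers.
\end{proof}

We can now speak of the level, heights and rank of a type. They are invariant under conversion.

\begin{cor}\label{inv}
\begin{enumerate}
\item We have $A:\UU_n$ if, and only if, $A$ is a type of level at most $n$.
\item A universe, a product and a neutral type are pairwise not convertible, and neither are two distinct
universes. Convertible products have convertible components. Hence contracting any $\beta$-redex of a
well-typed term gives a convertible term.
\item Let $a:A$ and let $B$ be a type in $\Gamma,x:A,\Delta$. Then $\lev\,B[a]\le\lev\,B$, and
$\rk\,B[a]\le\rk\,B$ if $\lev\,B\ge\lev\,A$. If $\Pi(x:A)B$ has positive level, then $A$ and $B[a]$ have smaller
rank than it.
\item Two neutral terms of the same type, which are not proofs, are convertible if, and only if, they have the
same head and pairwise convertible arguments. A neutral type $\nu$ with $\ty(\nu)=\UU_n$ has level $n$.
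\end{enumerate}
\end{cor}

\begin{proof}
The first three points follow from Theorem \ref{norm}, Lemma \ref{sound} and Proposition \ref{main}. They imply that
a type is never a proof, and that an application whose function is a proof is itself a proof. By induction, a
neutral term $\nu$ which is not a proof therefore satisfies $\nu\downarrow w:C$ with $C=\ty(\nu)$. By Lemma
\ref{eta} its shape determines $w$, and we conclude by Lemma \ref{sound}.
\end{proof}

\section{Removing one universe at a time}

The proof of Proposition \ref{main} nests substitutions of all ranks, and gives poor bounds. We now use Corollary
\ref{inv} to evaluate in a better order. From here on annotations are ordinary subterms, and all terms are well-typed.

An occurrence of a subterm is \emph{live} if it is not a proof and is not contained in one. A \emph{redex} is a term
$\app_{A,B,C}(f,a)$ where $f$ is an abstraction. Its level, height and rank are those of $\Pi(x:A)B$. A live redex has
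positive level. A term is \emph{reduced} if it has no live redex.

The \emph{development} $G(t)$ contracts all the redexes of $t$. If $t$ is a redex with body $b$ and argument $a$, then
$G(t)=G(b)[G(a)]$. Otherwise $G$ is applied to the immediate subterms. We have $G(t)=t$ by Corollary \ref{inv}, and
$|G(t)|\le2^{|t|}$ by induction on $t$, since $|b[a]|\le|b|\cdot|a|$.

In the next two lemmas $r$ is a rank of level $\ell>0$.

\begin{lem}\label{subst}
Let $a:A$ with $\rk\,A<r$, and let $x$ have type $A$. If all live redexes of $a$ and $t$ have rank less than $r$, so do
those of $t[a/x]$.
\end{lem}

\begin{proof}
Substitution sends proofs to proofs. So a live redex of $t[a/x]$ is a copy of a live redex of $a$, or an instance of a
live redex of $t$, or an application of $x$ which has become a redex. In the third case its rank is $\rk\,A$. In the
second its level does not increase. If that level is $\ell$, its rank does not increase either, since $\lev\,A\le\ell$.
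\end{proof}

\begin{lem}\label{step}
If all live redexes of $t$ have rank at most $r$, then those of $G(t)$ have rank less than $r$.
\end{lem}

\begin{proof}
By induction on $t$. If $t$ is a proof, so is $G(t)$. Otherwise the induction hypothesis applies to the immediate
subterms. If $t$ is a redex, it also applies to the body of the abstraction, which is live. The domain has rank less than
$r$, and we use Lemma \ref{subst}.

If $t$ is not a redex, the only other redex to consider is $G(t)$ itself. This happens when $t$ is an application of some
$f$ such that $G(f)$ is an abstraction while $f$ is not. Then $f$ is a live redex $\app_{A,B,C}(g,a)$, and the new redex
has rank $\rk\,B[a]<\rk\,\Pi(x:A)B\le r$.
\end{proof}

The next lemma is the reason for working downwards. Once the higher redexes are gone, heights can be read from the syntax.

\begin{lem}\label{height}
If all live redexes of $t$ have level at most $\ell$, then those of level $\ell$ have height at most $|t|$.
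\end{lem}

\begin{proof}
We can assume $\ell>0$. It is enough to show $h_\ell(D)\le|D|$ for each live occurrence of a type $D$ of level at most
$\ell$. We use induction on $D$. The claim is clear if $\lev\,D<\ell$, or if $D$ is a universe or is neutral, and it follows
from the induction hypothesis if $D$ is a product of level $\ell$.

Otherwise $D$ is a redex applied to some arguments. This redex is live, so its level is at most $\ell$. By Corollary
\ref{inv}(3), $\ty(D)$ has level at most $\ell$. But $\ty(D)$ is convertible to some $\UU_n$, and so $\lev\,D\le n<\ell$.
\end{proof}

Say that a judgement is a \emph{$k$-judgement} if it mentions no universe other than $\UU_0,\dots,\UU_{k-1}$.

\begin{thm}\label{upper}
Derivability of $k$-judgements of size $s$ is decidable in time polynomial in $\tw^k(2s+1)$, uniformly in $k\geq 1$.
\end{thm}

\begin{proof}
\emph{Reduction.} Suppose that $|t|\le s$ and that all live redexes of $t$ have level at most $\ell$. By Lemmas \ref{height}
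and \ref{step}, those of $G^s(t)$ have level less than $\ell$. Since $s\le\tw(s)$, all terms met on the way have size at most
$\tw(2s)$. We have $2\,\tw(2s)+1\le\tw(2s+1)$. So after $\ell$ rounds we reach a reduced term, and no size exceeds
$\tw^\ell(2s+1)$.

A reduced type is a universe, a product of reduced types, or a neutral term $\nu$. In the last case, if the context is reduced,
then $\ty(\nu)$ is reduced and convertible to a universe, so it is one. By Corollary \ref{inv}(4), the level of a reduced type in a
reduced context can thus be computed by inspection. Since $G$ creates no new universe, it follows that a type has level at most $k$
if it and its context mention only $\UU_0,\dots,\UU_{k-1}$. Hence $k$ rounds are enough.

\emph{Conversion.} Given $a,b:A$ in $\Gamma$, we reduce $\Gamma$, $A$, $a$ and $b$. If $A$ has level $0$ we accept. Otherwise we compare
$a$ and $b$ as follows. If one of them is an abstraction $\lambda_{D,E}\,x.t$, we compare the bodies, taking $\app_{D,E,E}(\nu,x)$ as
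the body of a neutral term $\nu$. Two universes must be identical, and two products are compared componentwise. Two neutral terms must
have the same head and number of arguments. Their arguments are compared from left to right, skipping those whose annotated type has
level $0$. In all other cases we reject.

This is correct by Corollary \ref{inv} and $\eta$. Give weight $3$ to an abstraction and $1$ to any other node, ignoring annotations. The
total weight decreases at each step, so the comparison takes polynomial time.

\emph{Typing.} We check the premises of the typing rules from the leaves of the term upwards. A well-typed term $t$ has the type $A$ if,
and only if, $\ty(t)=A$, or else $A=\UU_n$ and $t$ is a type of level at most $n$. It is a type if it is a universe or a product, or if
$\ty(t)$ reduces to a universe. So we make $O(s)$ tests on well-typed terms. The only ones that can exceed the input in size are the
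terms $B[a]$, and we treat such a term as the first development of the redex $(\lambda x.B)\,a$, with body type $\UU_k$, in the following
sense. The redex is not formed: we reduce the test $B[a]=C$ directly. Here $|B[a]|\le s^2$ and $|G(B[a])|\le 2^{s^2}$, but every branch of
$B[a]$ has length at most $s$. The proof of Lemma \ref{height} bounds heights by the length of a branch, so the first round still needs only
$s$ developments. Since $s^2\le\tw(s)$, the bound $\tw(2s)$ for this round remains valid.
\end{proof}

\section{Applications}

\subsection{Long computations}

We show that Theorem \ref{upper} cannot be improved. The terms are displayed without annotations. The numerals are those of
\cite{Leivant}, and counting in higher types is a classical device \cite{Statman,Mairson,Jones}.

We use $\UU_0$, which lies in $\UU_1$, as a base type. A finite set with $m$ elements is represented by the type
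$\UU_0\to\dots\to\UU_0$ with $m$ arguments, and its elements by the projections. These are not convertible, and every function between finite
sets is definable. In particular we have a type $\Bool$ with elements $\true$ and $\false$.

Let $\Nat(A)=(A\to A)\to A\to A$, with Church numerals $m_A$. For $j\ge1$ let $N_j=\Pi(X:\UU_j)\Nat(X)$, which lies in $\UU_{j+1}$. Put
$$
d_0(A)=1_A\qquad d_{p+1}(A)=d_p(A\to A)\ 2_A\qquad \exp_j=\lambda n.\lambda X.\,n\,(X\to X)\ 2_X\ :\ N_j\to N_j .
$$
Then $d_p(A):\Nat(A)$ has the value $\tw(p)$, and $\exp_j$ computes $m\mapsto2^m$. So if $n:\Nat(N_j)$ has the value $m$, and $A:\UU_j$, then
\begin{equation}\label{down}
n\ \exp_j\ 1\ A\ :\ \Nat(A)\quad\text{has the value }\tw(m).
\end{equation}

An \emph{$m$-counter} consists of closed terms $X:\UU_1$, $z:X$, $s:X\to X$, $q:X\to\Bool$ and $n:N_1$, such that $n$ has the value $m$ and
there are sets $R_i$ of closed elements of $X$, for $i$ in $\mathbb{Z}/m$, with the following properties. We have $z\in R_0$. For $x\in R_i$,
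we have $s\,x\in R_{i+1}$, and $q\,x$ is convertible to $\true$ if $i=0$ and to $\false$ otherwise. There is an evident $1$-counter on $\Bool$.

From an $m$-counter we build a $2^m$-counter. We take $X^+=X\to\Bool$, $z^+=\lambda x.\false$, $n^+=\exp_1\,n$ and
\begin{align*}
s^+f\,x&=f\,x\ \oplus\ n\,X^+\,\big(\lambda g.\lambda y.\ q\,y\vee(f\,(s\,y)\wedge g\,(s\,y))\big)\,(\lambda y.\true)\ x\\
q^+f&=n\,X^+\,\big(\lambda g.\lambda y.\ \neg f\,y\wedge g\,(s\,y)\big)\,(\lambda y.\true)\ z
\end{align*}
We put $f$ in $R^+_i$ if, for $0\le j<m$ and $x\in R_{-j}$, the term $f\,x$ is convertible to the $j$th binary digit of $i$. For such an
$x$, the second summand of $s^+f\,x$ says that all digits below the $j$th are $1$, so it is the carry. The term $q^+f$ says that all digits are $0$.

This construction is uniform in $X$, so it can be iterated inside $\TT$. Let
$$\Cnt=\big(\Pi(X:\UU_1)\ X\to(X\to X)\to(X\to\Bool)\to N_1\to\Bool\big)\to\Bool ,$$
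which lies in $\UU_2$. A counter is represented by $\lambda\kappa.\kappa\,X\,z\,s\,q\,n$, and the construction by
$$\mathsf{next}=\lambda c.\lambda\kappa.\ c\,(\lambda X\,z\,s\,q\,n.\ \kappa\,X^+z^+s^+q^+n^+)\ :\ \Cnt\to\Cnt .$$

\begin{lem}\label{counter}
For $k\ge2$ and any $p$, there is a closed term of type $\Cnt$ which represents a $\tw^k(p)$-counter and mentions only
$\UU_0,\dots,\UU_{k-1}$. It can be computed in time elementary in $k+p$.
\end{lem}

\begin{proof}
Let $A_1=\Cnt$ and $A_j=N_j$ for $j\ge2$, so that $A_{j-1}:\UU_j$. We start from $d_p(A_{k-1})$ and use (\ref{down}) $k-2$ times. This gives
an element of $\Nat(\Cnt)$ with the value $\tw^{k-1}(p)$. We apply it to $\mathsf{next}$ and to the $1$-counter.
\end{proof}

\begin{lem}\label{machine}
Let $M$ be a deterministic one-tape Turing machine. From a word $w$ one computes in polynomial time a term $\mathsf{run}_w$, mentioning only
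$\UU_0$ and $\UU_1$, with the following property. If $M$ halts on $w$ within $S$ steps and $c$ represents an $m$-counter with $m>2S+|w|+2$, then
$c\ \mathsf{run}_w$ is convertible to $\true$ if $M$ accepts $w$, and to $\false$ otherwise.
\end{lem}

\begin{proof}
Write configurations as words over a finite alphabet $\Sigma$, so that a step is given by a local rule $\delta:\Sigma^3\to\Sigma$. Let rejecting
configurations be stationary. Add a letter $\#$, which is produced by the accepting state and which spreads to both neighbours. On a cyclic tape of
length $m$, after $2m$ steps, every cell contains $\#$ if $M$ accepts, and no cell does otherwise.

A tape is represented by an element of $X\to\Sigma$, whose value on $R_i$ is the content of cell $i$. The initial tape is defined by cases on
$q\,x,\ q\,(s\,x),\dots,q\,(s^{|w|}x)$. The term $\lambda f.\lambda x.\,\delta\,(f\,x)\,(f\,(s\,x))\,(f\,(s\,(s\,x)))$ performs one step and rotates
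the tape. Given $X,z,s,q,n$, the term $\mathsf{run}_w$ iterates it $2m$ times, using $n\,(X\to\Sigma)$ twice, and tests whether the value at $z$ is $\#$.
\end{proof}

\subsection{The exact complexity}

Let $\TOWER_k$ be the class of problems decidable in time $\tw^k(e(n))$ for some elementary $e$, with completeness under elementary reductions. These
classes increase strictly with $k$, by the time hierarchy theorem. Let $\mathsf{pent}(n)=\tw^n(1)$. The class $\mathbf{F}_4$ of \cite{Schmitz} consists of
the problems decidable in time $\mathsf{pent}(\tw^j(n))$ for some $j$, with completeness under reductions whose running time is bounded by an iterate of $\tw$.

\begin{thm}\label{complete}
For each $k\ge1$, conversion and type checking for $k$-judgements are $\TOWER_k$-complete. For arbitrary judgements of $\TT$ they are $\mathbf{F}_4$-complete.
\end{thm}

\begin{proof}
The upper bounds follow from Theorem \ref{upper}. For the last one, an input of length $n$ is a $2^n$-judgement, and
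$\tw^{2^n}(2n+1)\le\mathsf{pent}(2^n+2n+1)$.

Let $k\ge2$ and let $M$ run in time $\tw^k(e(n))$. We take $p=e(|w|)+|w|+3$, and the term $c$ of Lemma \ref{counter}. By Lemma \ref{machine}, $M$ accepts $w$
if, and only if, $c\ \mathsf{run}_w=\true$. For $k=1$ we write out the $\tw(p)$-counter and the body of $\mathsf{run}_w$ in full. Each instance $n\,A$ of a
numeral with the value $\tw(i)$ is replaced by $d_i(A)$. The result has elementary size and mentions only $\UU_0$. If $M$ runs in time
$\mathsf{pent}(\tw^j(n))$, we take $k=\tw^j(|w|)+2$ and $p=|w|+3$.

Finally, conversion in $\Bool$ reduces to type checking. By Corollary \ref{inv}, we have $a=b$ if, and only if, $F:\Bool\to\UU_0,\ y:F\,a\vdash y:F\,b$.
\end{proof}

\begin{cor}
The theory $\TT$ proves its own normalization theorem. Elementary arithmetic with the totality of $\tw$ does not prove it.
\end{cor}

\begin{proof}
The statement in Theorem \ref{norm} is $\Pi^0_2$, so it is also provable in Heyting arithmetic, which $\TT$ interprets \cite{Miquel}. For the second claim, the
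provably total functions of that arithmetic are bounded by fixed iterates of $\tw$. But (\ref{down}) gives derivations, of size elementary in $k$, of numerals whose
shapes have size at least $\tw^k(1)$.
\end{proof}

\section{Conclusion}

Each universe adds exactly one tower to the cost of conversion in $\TT$. Impredicativity adds nothing to it, since the terms of Section 4 contain no proofs. Contexts are
arbitrary in all our statements. So the results still hold after adding axioms without computation rules, such as propositional extensionality, choice, or the
elimination of the absurd proposition into all types.

The results do not extend to inductive types with recursors. With natural numbers the theory contains G\"odel's system T, whose normalization is not provable in Peano
arithmetic. We have also not found the exact fragment of arithmetic which proves Theorem \ref{norm}. The bounds are primitive recursive, but our proof of them goes through
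Proposition \ref{main}, and we do not know whether primitive recursive arithmetic is enough.

\end{document}
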